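\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,mathtools}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zhat}{\widehat{\ZZ}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lab}[1]{\textnormal{\texttt{#1}}}
\newcommand{\TwoCs}{\lab{2Cs}}
\newcommand{\TwoB}{\lab{2B}}
\newcommand{\TwoCn}{\lab{2Cn}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary classification of Serre curves relative to obstructions modulo 2}
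\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayle and Rakvi classified the elliptic curves $E/\Q$ whose adelic Galois image is maximal subject to a nonsurjective image modulo $2$. We give a short proof of their theorem that uses neither computer calculations nor the classification of $2$-adic images. The condition at the prime $2$ takes a uniform shape: the image modulo $4$, together with $-I$, must generate everything that the obstruction allows. From this condition we recover their $25$ groups by hand.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve. After a choice of basis, the Galois action on the torsion points of $E$ gives a continuous representation
\[ \rho_E \colon \Gal(\overline{\Q}/\Q) \longrightarrow \GL_2(\Zhat). \]
Its image $G_E$ is well defined up to conjugacy, as are the reduction $G_E(n)$ modulo $n$ and the image $G_E(\ell^\infty)$ of the $\ell$-adic component $\rho_{E,\ell^\infty}$. In 1972, Serre \cite{Serre72} showed that the index of $G_E$ is finite in the absence of complex multiplication, and that it is never $1$. The curves of index $2$ are called \emph{Serre curves}, and Jones \cite{Jones10} showed that almost all elliptic curves over $\Q$ are of this kind.

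One can also ask for the image to be maximal subject to a constraint. Building on Greicius \cite{Greicius}, Corwin--Feng--Li--Trebat-Leder \cite{CFLT} did so for curves with full $2$-torsion over number fields. In 2015, Jones \cite{Jones15} studied \emph{$G$-Serre curves} for an arbitrary $G \subseteq \GL_2(\ZZ/n\ZZ)$. These are the curves with $G_E(n) \subseteq G$ for which the commutator subgroup of $G_E$ is as large as this inclusion permits (see Definition \ref{D:Serre}).

In 2022, Mayle and Rakvi \cite{MR} settled the case in which $G$ is a proper subgroup of $\GL_2(\F_2)$. After conjugation, such a group is one of
\[ \TwoCs \coloneqq \{I\}, \qquad \TwoB \coloneqq \left\langle \begin{psmallmatrix} 1&1\\0&1 \end{psmallmatrix} \right\rangle, \qquad \TwoCn \coloneqq \left\langle \begin{psmallmatrix} 0&1\\1&1 \end{psmallmatrix} \right\rangle. \]
Their answer involves three sets of conjugacy classes of subgroups of $\GL_2(\ZZ_2)$, written with the labels of Rouse--Sutherland--Zureick-Brown \cite{RSZB}:
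\begin{align*}
\mathcal{S}_{\TwoCs} &\coloneqq \{\lab{2.6.0.1},\ \lab{4.12.0.1},\ \lab{4.12.0.2},\\
&\qquad \lab{8.12.0.1},\dots,\lab{8.12.0.4},\ \lab{8.24.0.1},\dots,\lab{8.24.0.8}\},\\
\mathcal{S}_{\TwoB} &\coloneqq \{\lab{2.3.0.1},\ \lab{8.6.0.1},\dots,\lab{8.6.0.6}\},\\
\mathcal{S}_{\TwoCn} &\coloneqq \{\lab{2.2.0.1},\ \lab{4.4.0.2},\ \lab{8.4.0.1}\}.
\end{align*}

\begin{theorem}[{Mayle--Rakvi \cite[Theorem 1.1]{MR}}] \label{T:Main}
For $G \in \{\TwoCs,\TwoB,\TwoCn\}$, the $G$-Serre curves are exactly the elliptic curves $E/\Q$ such that $G_E(2^\infty) \in \mathcal{S}_G$ and $\rho_{E,\ell^\infty}$ is surjective for all odd primes $\ell$.
\end{theorem}

The proof in \cite{MR}, which is the only one we know of, begins with a theorem of Jones \cite[Theorem 2.7]{Jones15} that reduces the problem to level $216$. It then uses Goursat's lemma, a result on commutators of fiber products, lifting lemmas, and five Magma computations. The last of these runs through the $1208$ possible $2$-adic images found by Rouse and Zureick-Brown \cite{RZB}.

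In this paper, we give a proof that uses none of these ingredients. It passes through the following form of the criterion, which treats the three groups alike.

\begin{theorem} \label{T:Uniform}
For $G \in \{\TwoCs,\TwoB,\TwoCn\}$, the $G$-Serre curves are exactly the elliptic curves $E/\Q$ such that $\langle -I, G_E(4)\rangle$ is conjugate to the full preimage of $G$ in $\GL_2(\ZZ/4\ZZ)$ and $\rho_{E,\ell^\infty}$ is surjective for all odd primes $\ell$.
\end{theorem}

The simplification comes from taking commutators before comparing different primes. Since $G$ is abelian, the $2$-adic commutator subgroup is a pro-$2$ group, and the primes then separate for reasons of order alone. What remains at $2$ is linear algebra with $2 \times 2$ matrices over $\F_2$. The only arithmetic input is the equality $\det G_E = \Zhat^\times$ given by the Weil pairing.

Several of the tools are classical. Lemma \ref{L:Product} is an elementary relative of Serre's product arguments in \cite[Chapter IV]{Serre68}. Lemma \ref{L:Kernel} is proved by the method of commutators and powers from \cite{Serre68,LT}. The closest precedent is \cite[\S2.1]{CFLT}, where the same method gives the commutator subgroup of $I+2M_2(\ZZ_2)$. Adjoining scalars, and describing subgroups by characters of the determinant, are both used systematically by Zywina \cite{Zywina}. The condition modulo $4$ in Theorem \ref{T:Uniform} is not stated in \cite{MR}, but it is implicit in the lists computed in \cite[\S2.2]{MR}.

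Section \ref{S:Char} contains the proof of Theorem \ref{T:Uniform}. In Section \ref{S:Explicit}, we list the $2$-adic groups that satisfy its condition and work out their labels from the definition, which gives Theorem \ref{T:Main}.

\section{A uniform characterization of relative Serre curves} \label{S:Char}

We first fix notation. For a matrix group $H$, let $H(n)$ be its image modulo $n$ and let $\pm H \coloneqq \langle -I,H\rangle$. For a profinite group $H$, let $H'$ be its closed commutator subgroup. The operation $H \mapsto H'$ commutes with direct products and continuous surjections, and $(\pm H)'=H'$. Given $G \subseteq \GL_2(\F_2)$, let $\cG$ and $\widehat{G}$ be its preimages in $\GL_2(\ZZ_2)$ and $\GL_2(\Zhat)$. Unless we say otherwise, $G$ is one of $\TwoCs$, $\TwoB$, $\TwoCn$.

\begin{definition}[\cite{Jones15,MR}] \label{D:Serre}
An elliptic curve $E/\Q$ is a \emph{$G$-Serre curve} if, in a suitable basis, $G_E \subseteq \widehat{G}$ and $G_E' = \widehat{G}'$.
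\end{definition}

\subsection{Reduction to one prime at a time}
The group $\SL_2(\ZZ_\ell)$ is generated by the elementary matrices $\begin{psmallmatrix}1&*\\0&1\end{psmallmatrix}$ and $\begin{psmallmatrix}1&0\\ *&1\end{psmallmatrix}$. The commutator of $\diag(-1,1)$ with an elementary matrix $u$ is $u^{-2}$. Hence $\GL_2(\ZZ_\ell)'=\SL_2(\ZZ_\ell)$ for odd $\ell$, and
\begin{equation} \label{E:Comm}
\widehat{G}' = \cG' \times \prod_{\ell \text{ odd}} \SL_2(\ZZ_\ell).
\end{equation}
As $G$ is abelian, $\cG'$ is trivial modulo $2$, so it is a pro-$2$ group. The next lemma therefore applies to \eqref{E:Comm}.

\begin{lemma} \label{L:Product}
Let $P_2$ be a pro-$2$ group and let $P_\ell \coloneqq \SL_2(\ZZ_\ell)$ for odd primes $\ell$. A closed subgroup $D \subseteq \prod_\ell P_\ell$ that surjects onto every factor is the whole product.
\end{lemma}

\begin{proof}
Since $D$ is closed, it suffices to show that its image $D_\ell$ in $\prod_{p \le \ell} P_p$ is everything, for each prime $\ell$. This holds for $\ell=2$. Let $\ell$ be odd, and assume inductively that $D$ surjects onto $Q \coloneqq \prod_{p<\ell}P_p$. For an odd prime $p<\ell$ we have $p+1<\ell$, so $\ell$ does not divide $|\SL_2(\ZZ/p^k\ZZ)| = p^{3k-2}(p-1)(p+1)$. Thus the profinite group $Q$ has order prime to $\ell$.

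Let $u \in P_\ell$ be elementary and choose $(x,u) \in D_\ell \subseteq Q \times P_\ell$. Let $a \in \Zhat$ have component $1$ at $\ell$ and $0$ at all other primes. Since $u$ lies in a pro-$\ell$ group, $D_\ell$ contains $(x,u)^a=(1,u)$. Hence $D_\ell$ contains $1 \times P_\ell$, and so $D_\ell = Q \times P_\ell$.
\end{proof}

\begin{remark}
The lemma fails if $P_2$ is allowed a quotient of order $3$, because $\SL_2(\ZZ_3)$ has one too. This is why ordinary Serre curves need the extra condition modulo $6$ studied by Brau and Jones \cite{BJ}, while no such condition appears in Theorem \ref{T:Main}.
\end{remark}

\subsection{The group-theoretic criterion at 2}
Let $M \coloneqq M_2(\F_2)$, and let $M^0$ be the $3$-dimensional subspace of matrices of trace zero. We will often use that the centralizer in $M$ of a nonscalar matrix $Y$ is $\{0,I,Y,Y+I\}$.

The map $X \mapsto I+2X$ identifies $M$ with the kernel of $\GL_2(\ZZ/4\ZZ) \to \GL_2(\F_2)$. It sends $I$ to $-I$, and $\det(I+2X)=(-1)^{\tr X}$ in $\ZZ/4\ZZ$. For a subgroup $K \subseteq \GL_2(\ZZ/4\ZZ)$, put
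\[ U(K) \coloneqq \{X \in M : I+2X \in K\}. \]
This is a subspace of $M$, stable under conjugation by $K(2)$.

For $X,Y \in M_2(\ZZ_2)$, the matrices $A=I+2X$ and $B=I+2Y$ satisfy $AB-BA=4[X,Y]$, where $[X,Y] \coloneqq XY-YX$. Hence
\begin{equation} \label{E:Bracket}
ABA^{-1}B^{-1} \equiv I+4[X,Y] \pmod 8.
\end{equation}
Finally, let $S_n \coloneqq \{A \in \SL_2(\ZZ_2) : A \equiv I \bmod 2^n\}$.

\begin{lemma} \label{L:Kernel}
If $H \subseteq \GL_2(\ZZ_2)$ is a closed subgroup with $U(\pm H(4))=M$, then $S_2 \subseteq H'$.
\end{lemma}

\begin{proof}
We may assume that $-I \in H$. The map $I+2^nX \mapsto X \bmod 2$ identifies $S_n/S_{n+1}$ with $M^0$. The brackets of matrix units
\[ [e_{11},e_{12}]=e_{12}, \qquad [e_{21},e_{11}]=e_{21}, \qquad [e_{12},e_{21}]=I \]
span $M^0$, so $H' \cap S_2$ surjects onto $S_2/S_3$ by \eqref{E:Bracket}. For $n \ge 2$ we have $(I+2^nX)^2 \equiv I+2^{n+1}X \pmod{2^{n+2}}$. By induction, $H' \cap S_n$ surjects onto $S_n/S_{n+1}$ for all $n \geq 2$. As $H'$ is closed, it contains $S_2$.
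\end{proof}

We can now decide when a subgroup of $\cG$ has the full commutator subgroup.

\begin{proposition} \label{P:Two}
Let $H \subseteq \cG$ be a closed subgroup with $\det H=\ZZ_2^\times$. Then $H'=\cG'$ if and only if $\pm H(4)=\cG(4)$.
\end{proposition}

\begin{proof}
We may again assume that $-I \in H$. If $H(4)=\cG(4)$, then $H'$ and $\cG'$ are subgroups of $\SL_2(\ZZ_2)$ with the same image modulo $4$. Both contain $S_2$ by Lemma \ref{L:Kernel}, so they are equal.

Conversely, suppose that $H'=\cG'$, and put $U \coloneqq U(H(4))$, so that $I \in U$. We must show that $H(2)=G$ and $U=M$.

First let $G=\TwoCs$. If $U \ne M$, then $U$ is spanned by $I$ and two matrices $X,Y$, so all brackets of elements of $U$ are multiples of $[X,Y]$. Then $|H'(8)| \le 2$ by \eqref{E:Bracket}. This is impossible, since $\cG'$ contains $S_2$, whose image modulo $8$ has order $8$.

Now let $G=\langle g\rangle$ have order $2$ or $3$, and define $\delta \colon M \to M$ by $\delta X \coloneqq gXg^{-1}-X$. Its kernel is the centralizer of $g$, so its kernel and image both have dimension $2$. A subgroup $K \subseteq \cG(4)$ with $K(2)=G$ is generated by the abelian normal subgroup $I+2U(K)$ and one lift of $g$, so
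\begin{equation} \label{E:Delta}
K' = I+2\,\delta U(K).
\end{equation}
In particular, $H(4)'=\cG(4)'$ is nontrivial. Thus $H(4)$ does not lie in the abelian group $I+2M$, and so $H(2)=G$. Now \eqref{E:Delta} gives $\delta M=\delta U$. Consequently
\[ \delta M \subseteq U \qquad\text{and}\qquad U+\ker\delta=M. \]

If $g$ has order $2$, then $\delta^2=0$. Comparing dimensions gives $\ker\delta=\delta M \subseteq U$, and hence $U=M$.

If $g$ has order $3$, then $M=\ker\delta\oplus\delta M$ because this order is odd. So $I$ and $\delta M$ span $M^0$, and $M^0 \subseteq U$. Choose $A \in H(4)$ of determinant $-1$. Then $A^3=I+2X$ with $X \in U$ and $\tr X=1$, and hence $U=M$.
\end{proof}

\subsection{Relative Serre curves}
It remains to put the primes together.

\begin{proof}[Proof of Theorem \ref{T:Uniform}]
Both conditions in the theorem provide a basis in which $G_E \subseteq \widehat{G}$, so consider any such basis. By \eqref{E:Comm} and Lemma \ref{L:Product}, we have $G_E'=\widehat{G}'$ if and only if
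\[ G_E(2^\infty)'=\cG' \qquad\text{and}\qquad G_E(\ell^\infty)'=\SL_2(\ZZ_\ell) \text{ for all odd } \ell. \]
The Weil pairing gives $\det G_E(\ell^\infty)=\ZZ_\ell^\times$ for every $\ell$. So the condition at an odd prime $\ell$ says that $G_E(\ell^\infty)=\GL_2(\ZZ_\ell)$. By Proposition \ref{P:Two}, the condition at $2$ says that $\pm G_E(4)=\cG(4)$.
\end{proof}

\section{Explicit descriptions of 2-adic images} \label{S:Explicit}

Call a closed subgroup $H \subseteq \GL_2(\ZZ_2)$ \emph{$G$-full} if $\det H=\ZZ_2^\times$ and $\pm H(4)=\cG(4)$. In this section, we show that the conjugacy classes of $G$-full groups are the members of $\mathcal{S}_G$. By a \emph{character} we always mean a homomorphism to $\{\pm1\}$.

The matrices $\begin{psmallmatrix}0&1\\1&0\end{psmallmatrix}$ and $\begin{psmallmatrix}0&-1\\1&-1\end{psmallmatrix}$ generate a subgroup of $\GL_2(\ZZ)$ that maps isomorphically onto $\GL_2(\F_2)$. We use it to write $\cG(4)=M \rtimes G$. If $\pm K=\cG(4)$, then
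\begin{equation} \label{E:K}
K=\cG(4) \qquad\text{or}\qquad \cG(4)=K\times\{\pm I\}.
\end{equation}
The groups $K$ of the second kind are the kernels of the characters of $\cG(4)$ that are nontrivial on $-I$. The characters of such a $K$ correspond, by restriction, to the characters of $\cG(4)$ that are trivial on $-I$.

\subsection{Reduction to characters modulo 4}
Let $\chi$ be the character of $\ZZ_2^\times$ with kernel $\pm1+8\ZZ_2$. For $K \subseteq \GL_2(\ZZ/4\ZZ)$ and a character $\epsilon$ of $K$, let $\widetilde{K}$ be the preimage of $K$ in $\GL_2(\ZZ_2)$, and put
\[ \widetilde{K}_\epsilon \coloneqq \{A \in \widetilde{K} : \epsilon(A \bmod 4)=\chi(\det A)\}. \]

\begin{lemma} \label{L:Structure}
Let $G$ be any subgroup of $\GL_2(\F_2)$, proper or not, and suppose that $\pm K=\cG(4)$. The $G$-full groups with image $K$ modulo $4$ are $\widetilde{K}$ and the groups $\widetilde{K}_\epsilon$ with $\epsilon \ne 1,\det$. The latter are pairwise distinct, have level $8$, and have index $2$ in $\widetilde{K}$.
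\end{lemma}

\begin{proof}
Let $V \coloneqq I+4M_2(\ZZ_2)$. For any $\epsilon$, the group $\widetilde{K}_\epsilon$ is the kernel of a character of $\widetilde{K}$ that is defined modulo $8$ and is nontrivial on $\diag(5,1) \in V$. So it has index $2$ and level $8$, surjects onto $K$, and determines $\epsilon$. A unit modulo $8$ is specified by its residue modulo $4$ and its value under $\chi$. Hence $\widetilde{K}_\epsilon$ has surjective determinant if and only if $(\det,\epsilon) \colon K \to \{\pm1\}^2$ is onto. Since $\det K=\det \cG(4)=\{\pm1\}$, this means that $\epsilon \neq 1,\det$.

Now let $H$ be $G$-full with $H(4)=K$. The determinant identifies $V/S_2$ with $\ZZ_2^\times/\{\pm1\} \cong \ZZ_2$. Let $C$ be the quotient of this group by the image of $H \cap V$. Lemma \ref{L:Kernel} gives $S_2 \subseteq H$, so $|C|=[V:H\cap V]=[\widetilde{K}:H]$. The determinant induces a surjection $\epsilon \colon K=H/(H\cap V) \to C$, so $C$ is a finite cyclic $2$-group. By \eqref{E:K}, $K$ is a quotient of $M \rtimes G$, which is generated by elements of order at most $3$. Therefore $|C| \le 2$. If $|C|=1$, then $H=\widetilde{K}$. Otherwise the map $\ZZ_2^\times \to C$ is $\chi$, so $H \subseteq \widetilde{K}_\epsilon$, and comparing indices gives equality.
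\end{proof}

\subsection{Conjugacy classes}
We say that a group has \emph{type} $N.i$ if it has level $N$ and index $i$ in $\GL_2(\ZZ_2)$.

\begin{lemma} \label{L:Count}
The number of conjugacy classes of $G$-full groups of each kind is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\upshape
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{$K=\cG(4)$} & \multicolumn{2}{c|}{$K \neq \cG(4)$} \\ \cline{2-5}
$G$ & $\widetilde{K}$ & $\widetilde{K}_\epsilon$ & $\widetilde{K}$ & $\widetilde{K}_\epsilon$ \\ \hline
\TwoCs & $1$ of type $2.6$ & $4$ of type $8.12$ & $2$ of type $4.12$ & $8$ of type $8.24$ \\
\TwoB & $1$ of type $2.3$ & $6$ of type $8.6$ & none & none \\
\TwoCn & $1$ of type $2.2$ & $1$ of type $8.4$ & $1$ of type $4.4$ & none \\ \hline
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The types follow from \eqref{E:K} and Lemma \ref{L:Structure}. A $G$-full group contains $\cG'$, so it is normal in $\cG$, and its image modulo $2$ is $G$. Hence the conjugacy classes correspond to the orbits of the normalizer of $G$ in $\GL_2(\F_2)$, with $G$ itself acting trivially.

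The characters of $M$ are the maps $\epsilon_Y(X) \coloneqq (-1)^{\tr(XY)}$ for $Y \in M$, and conjugating $\epsilon_Y$ conjugates $Y$. A character of $M\rtimes G$ thus consists of a matrix $Y$ commuting with $G$ and a character of $G$. Its value at $-I$ is $(-1)^{\tr Y}$. When $|G|$ is odd, it is determined by $Y$, and the characters $1$ and $\det$ correspond to the scalars $Y=0$ and $Y=I$.

Let $G=\TwoB=\langle g\rangle$. The four matrices $0,I,g,g+I$ have trace zero. So $\cG(4)$ has eight characters, all trivial on $-I$. Hence $K=\cG(4)$, and there are six choices of $\epsilon$. No two are conjugate, since $G$ is its own normalizer.

Let $G=\TwoCn=\langle g\rangle$. The nonscalar choices of $Y$ are $g$ and $g+I=g^{-1}$, which are conjugate and have trace $1$. They give one class of characters $\epsilon$ for $K=\cG(4)$, and one class of subgroups $K \ne \cG(4)$. The latter subgroups have no characters other than $1$ and $\det$.

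Let $G=\TwoCs$. The nonscalar matrices form four conjugacy classes, one for each characteristic polynomial, and two of these have trace $1$. This gives four classes of $\epsilon$ for $K=\cG(4)$, and two classes of $K \ne \cG(4)$. The last column counts orbits of pairs $(\ker\epsilon_Y,\epsilon_Z)$, where $\tr Y=1$ and $Z$ is nonscalar of trace zero. There are $8 \cdot 6$ such pairs. An element $h \ne I$ of $\GL_2(\F_2)$ fixes none of them, since the nonscalar matrices $h$ and $h+I$ in its centralizer have the same trace. So there are $48/6=8$ orbits.
\end{proof}

\subsection{The labels}
We have found $15$, $7$, and $3$ classes, and only their names remain to be checked. We recall the convention of \cite[\S2.4]{RSZB} for open subgroups with surjective determinant. In the label $N.i.g.n$ of $H$, the first three entries are the level, the index, and the genus of the modular curve. A \emph{parent} of $H$ is a group in which $H$ is a maximal subgroup, and the \emph{parent list} consists of the labels of the parents in increasing lexicographic order. The conjugacy classes with given $(N,i,g)$ are numbered $n=1,2,\dots$ in lexicographic order of their parent lists, a list preceding its extensions. Ties are broken by further invariants that we will not need.

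\begin{lemma} \label{L:Labels}
The conjugacy classes of $G$-full groups are exactly the members of $\mathcal{S}_G$.
\end{lemma}

\begin{proof}
A group containing $S_2$ has genus $0$, since its modular curve is geometrically a quotient of the genus $0$ curve $X(4)$. This applies to all $G$-full groups and all groups of level dividing $4$. In particular, the four classes of level dividing $2$ are \lab{1.1.0.1}, \lab{2.2.0.1}, \lab{2.3.0.1}, and \lab{2.6.0.1}, which settles the first column of the table.

For $H$ of level $N \in \{4,8\}$ and index $i$, let $H^+$ be the preimage of $H(N/2)$. Every overgroup of $H$ of smaller level contains $H^+$, so $H^+$ is the only possible parent of level less than $N$. Therefore \emph{the classes with $H$ maximal in $H^+$ are numbered first, in order of the label of $H^+$}. If $3 \mid i$, then $H^+$ is a pro-$2$ group, so $H$ is maximal in $H^+$ exactly when $H^+$ has index $i/2$. We apply this rule to each type.

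\emph{Type $4.12$.} The first classes are those with $H^+=\lab{2.6.0.1}$, that is, with $H(4)=\ker\epsilon_Y \subseteq M$ for a nonscalar $Y$. Any other parent $P$ meets the normal subgroup $H^+$ in $H$. So $P(2) \cong P/H$ centralizes $Y$, and $P$ has level $4$ and index $12/|P(2)|$. If $\tr Y=1$, the centralizer of $Y$ in $\GL_2(\F_2)$ has order $1$ or $3$, so the parent list either stops at $H^+$ or continues with type $4.4$. If $\tr Y=0$, the centralizer has order $2$, and its semidirect product with $H(4)$ gives a parent, so the list continues with type $4.6$. Thus our two classes, which have $\tr Y=1$, are \lab{4.12.0.1} and \lab{4.12.0.2}.

\emph{Type $4.4$.} Our class is the only one with $H^+=\lab{2.2.0.1}$, by the list of characters in the proof of Lemma \ref{L:Count}. Its label is therefore \lab{4.4.0.2}, provided that exactly one class of this type is maximal in $\GL_2(\ZZ_2)$. To see this, let $C$ be the subgroup of order $3$ in the second factor of $\GL_2(\ZZ/4\ZZ)=M \rtimes \GL_2(\F_2)$. Its normalizer $M^C \rtimes \GL_2(\F_2)$ has index $4$ and surjective determinant. It is maximal, since a Sylow normalizer lies in no proper normal subgroup. Conversely, let $K$ be maximal of index $4$, conjugated so as to contain $C$. Maximality gives $-I \in K$ and $K(2)=\GL_2(\F_2)$, so $|U(K)|=4$. The group $C$ fixes $0$ and $I$, and hence also the other two elements of $U(K)$. So $K$ has the subgroup $U(K) \times C$ of index $2$, and therefore normalizes $C$.

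\emph{Types $8.4$, $8.6$, $8.12$, and $8.24$.} Here $H^+ \ne \GL_2(\ZZ_2)$, since otherwise $H$ would have index $2$ by Lemma \ref{L:Structure}. The least labels available for a parent $H^+$ are therefore \lab{2.2.0.1}, \lab{2.3.0.1}, \lab{2.6.0.1}, and the pair \lab{4.12.0.1}, \lab{4.12.0.2}, respectively. These are precisely the groups $\widetilde{K}$ of the table. Since $H(4)=H^+(4)$, the classes with such an $H^+$ are precisely the classes $\widetilde{K}_\epsilon$ of the table. They thus receive the first $1$, $6$, $4$, and $8$ labels of their types, as claimed.
\end{proof}

The classification now follows.

\begin{proof}[Proof of Theorem \ref{T:Main}]
The group $G_E(2^\infty)$ is closed and has surjective determinant. So the condition modulo $4$ in Theorem \ref{T:Uniform} holds if and only if $G_E(2^\infty)$ is conjugate to a $G$-full group. By Lemma \ref{L:Labels}, this means that $G_E(2^\infty) \in \mathcal{S}_G$.
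\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} J. Brau and N. Jones, \emph{Elliptic curves with $2$-torsion contained in the $3$-torsion field}, Proc. Amer. Math. Soc. \textbf{144} (2016), 925--936.

\bibitem{CFLT} D. Corwin, T. Feng, Z. K. Li, and S. Trebat-Leder, \emph{Elliptic curves with full $2$-torsion and maximal adelic Galois representations}, Math. Comp. \textbf{83} (2014), 2925--2951; arXiv:1207.5169.

\bibitem{Greicius} A. Greicius, \emph{Elliptic curves with surjective adelic Galois representations}, Experiment. Math. \textbf{19} (2010), 495--507.

\bibitem{Jones10} N. Jones, \emph{Almost all elliptic curves are Serre curves}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1547--1570.

\bibitem{Jones15} N. Jones, \emph{$\mathrm{GL}_2$-representations with maximal image}, Math. Res. Lett. \textbf{22} (2015), 803--839.

\bibitem{LT} S. Lang and H. Trotter, \emph{Frobenius distributions in $\mathrm{GL}_2$-extensions}, Lecture Notes in Math., vol. 504, Springer, 1976.

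\bibitem{MR} J. Mayle and Rakvi, \emph{Serre curves relative to obstructions modulo $2$}, arXiv:2210.06645 (2022).

\bibitem{RSZB} J. Rouse, A. V. Sutherland, and D. Zureick-Brown, \emph{$\ell$-adic images of Galois for elliptic curves over $\Q$} (with an appendix with J. Voight), Forum Math. Sigma \textbf{10} (2022), e62; arXiv:2106.11141.

\bibitem{RZB} J. Rouse and D. Zureick-Brown, \emph{Elliptic curves over $\Q$ and $2$-adic images of Galois}, Res. Number Theory \textbf{1} (2015), Art. 12.

\bibitem{Serre68} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, W. A. Benjamin, 1968.

\bibitem{Serre72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{Zywina} D. Zywina, \emph{Explicit open images for elliptic curves over $\Q$}, arXiv:2206.14959 (2022).

\end{thebibliography}

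\end{document}
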